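\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb R}
\newcommand{\HS}{\mathbb R^{1+d}_+}
\newcommand{\SF}{\mathscr F_{\kappa}}
\newcommand{\Sch}{\mathscr S}
\newcommand{\Rz}{\mathcal R}
\newcommand{\LL}{\mathcal L}
\newcommand{\BMO}{\mathrm{BMO}_{\kappa}}
\newcommand{\BMC}{\mathrm{BMC}_{\kappa}}
\newcommand{\dw}{\,d\omega_{\kappa}}
\newcommand{\Lap}{\Delta_{\tilde\kappa}}
\newcommand{\Grad}{\nabla_{\tilde\kappa}}

\title{\bf A short proof of the duality theorem for the Hardy space associated with the Dunkl operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Riesz transforms of the rational Dunkl operators define a Hardy space on $\RR^d$. Jiu and Li identified its dual with the class $\BMC$ of functions whose Poisson integrals generate Carleson measures. We give a short proof of this theorem for all root systems and all nonnegative multiplicities. One direction comes from integrating a single differential inequality, and the other from the second moment of the heat kernel. No maximal function, harmonic majorant, Calder\'on--Zygmund kernel estimate or atomic decomposition is used. The Fefferman--Stein decomposition and the equality $\BMC=\BMO$ follow from the same argument.

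\vskip .2in
\noindent
{\bf 2020 MS Classification:} 42B30 (Primary), 42B20, 42B35 (Secondary)
\end{abstract}

\section{Introduction and main results}

Fix a root system $R\subset\RR^d$ whose roots have length $\sqrt2$, and a positive subsystem $R_+$. The reflections $\sigma_\alpha(x)=x-\langle\alpha,x\rangle\alpha$ generate a finite group $G$. Given a $G$-invariant function $\kappa\ge0$ on $R$, the Dunkl operators \cite{Du} are
\[
D_j=\partial_j+\sum_{\alpha\in R_+}\kappa(\alpha)\alpha_j\delta_\alpha,\qquad\text{where}\quad
\delta_\alpha u=\frac{u-u\circ\sigma_\alpha}{\langle\alpha,x\rangle}.
\]
The associated measure and its homogeneous dimension are
\[
d\omega_\kappa(x)=\prod_{\alpha\in R_+}|\langle\alpha,x\rangle|^{2\kappa(\alpha)}dx,\qquad N=d+2\sum_{\alpha\in R_+}\kappa(\alpha).
\]
We write $L^p_\kappa=L^p(\RR^d,d\omega_\kappa)$, with norm $\|\cdot\|_p$, and $|E|_\kappa=\omega_\kappa(E)$.

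The $\kappa$-Riesz transforms are defined through the Dunkl transform $\SF$ by
\begin{equation}\label{riesz}
\SF(\Rz_jf)(\xi)=-i\frac{\xi_j}{|\xi|}\SF f(\xi),\qquad j=1,\dots,d.
\end{equation}
The Hardy space $H^1_\kappa=H^1_\kappa(\RR^d)$ consists of those $f\in L^1_\kappa$ for which (\ref{riesz}) holds with some $\Rz_1f,\dots,\Rz_df\in L^1_\kappa$. Its norm is $\|f\|_{H^1_\kappa}=\|f\|_1+\sum_j\|\Rz_jf\|_1$. We denote by $H^1_{\kappa,0}$ the class of Schwartz functions $f$ such that $\SF f$ has compact support in $\RR^d\setminus\{0\}$.

A positive measure $\nu$ on $\HS=(0,\infty)\times\RR^d$ is a $\kappa$-Carleson measure if
\[
\|d\nu\|_\kappa:=\sup_B\frac{\nu(T(B))}{|B|_\kappa}<\infty,
\]
where $B=B(z,r)$ runs over the Euclidean balls and $T(B)=\{(t,x)\in\HS:|x-z|\le r-t\}$. The class $\BMC=\BMC(\RR^d)$ consists of the functions $\varphi$ such that
\begin{equation}\label{growth}
\int_{\RR^d}\frac{|\varphi(x)|}{(1+|x|)^{N+1}}\dw(x)<\infty
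\end{equation}
and
\[
\|\varphi\|_{*,C_\kappa}:=\big\|\,t|\Grad u_\varphi|^2\,dt\dw\big\|_\kappa^{1/2}<\infty.
\]
Here $u_\varphi(t,x)=P_t\varphi(x)$ is the $\kappa$-Poisson integral, $\Grad=(\partial_0,D_1,\dots,D_d)$ and $\partial_0=\partial/\partial t$.

Jiu and Li \cite{JL} extended the duality theorem of Fefferman and Stein \cite{FS} to this setting. Their result is that \emph{the dual of $H^1_\kappa$ is $\BMC$ modulo constants, with equivalent norms, under the pairing}
\begin{equation}\label{pairing}
\LL_\varphi f=\int_{\RR^d}f\varphi\dw,\qquad f\in H^1_{\kappa,0}.
\end{equation}
They deduced the Fefferman--Stein decomposition of $\BMC$. Our purpose is to give a short proof of these two results, which are Theorems \ref{duality} and \ref{decomposition} below.

To bound $\LL_\varphi$, the proof in \cite{JL} starts from the subharmonicity theorem of Anker, Dziuba\'nski and Hejna \cite{ADH}. It constructs a harmonic majorant by the maximum principle and weak compactness, and then applies a Carleson embedding theorem, which depends on the non-tangential maximal theorem. The converse uses truncated singular integrals, the John--Nirenberg inequality, and pointwise estimates of the Riesz and conjugate Poisson kernels derived from the heat kernel bounds of \cite{ADH,DH1}. A second route goes through the square function characterization of $H^1_\kappa$ in \cite{ADH} and the atomic decomposition in \cite{DH1}, which by \cite{CW} identify the dual with the space $\BMO$ of functions of bounded mean oscillation. Dziuba\'nski and Hejna \cite{DH2} showed that $\BMO\subset\BMC$. Dziuba\'nski and {\L}y\.zwa \cite{DL} recently used this route to show that every Dunkl harmonic function satisfying the Carleson condition is the Poisson integral of a function in $\BMO$.

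None of these results is assumed here. From the Dunkl theory we take only the basic facts listed in Section 2. The simplification comes from two observations.

First, the majorant and the embedding theorem can be replaced by completing a square. We attach to $f$ a regularized modulus $w$ of its conjugate system, and to the Carleson measure a bounded subharmonic function $Z$. For a large constant $\Lambda$, the Laplacian of $w(\Lambda+Z^2)$ dominates the integrand to be estimated, and one integration finishes the proof. The use of a bounded subharmonic weight is the idea of Uchiyama's lemma in complex analysis (see \cite{PTW}). Slavin and Volberg \cite{SV} gave a related Bellman function proof of the classical duality, on a dyadic lattice and with $H^1$ defined by an area integral.

Second, the Dunkl heat kernel $h_v(x,y)$ has second moment exactly $2Nv$ about $x$, by one integration by parts. Together with a Harnack inequality, this replaces the kernel estimates mentioned above. Since the moment involves the Euclidean distance, the distance between $G$-orbits never enters, and $\BMC=\BMO$ is obtained along the way. The possibility of a direct proof of $\BMO\subset\BMC$ was raised in \cite[Section 5]{JL}; Proposition \ref{bmo-bmc} is such a proof.

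Section 2 recalls the Dunkl theory that we need. In Section 3 we prove the estimates for the $\kappa$-Poisson integral and the density of $H^1_{\kappa,0}$. Section 4 shows that every functional on $H^1_\kappa$ comes from $\BMO$, and that $\BMO\subset\BMC$. The function $Z$ is constructed in Section 5, the duality is proved in Section 6, and Section 7 contains two remarks.

The constants implicit in $\lesssim$ and $\asymp$ depend only on $d$, $R$ and $\kappa$. We write $g_B$ for the $\omega_\kappa$-mean of $g$ over $B$, and $\nabla$ for the ordinary gradient. Unmarked integrals $\int$ and $\iint$ are over $\RR^d$ and $\HS$. The operators $P_t$, $\Rz_j$ commute with complex conjugation, which preserves $H^1_{\kappa,0}$, so it suffices to treat real functions and functionals.

\section{Basic facts from the Dunkl theory}

A general reference for this section is \cite{Ro3}.

\subsection{The Dunkl operators and the Laplacian}

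The measure $\omega_\kappa$ is $G$-invariant, doubling, and homogeneous of degree $N$. If $f$ is $G$-invariant, then $D_j(fg)=fD_jg+g\partial_jf$. The $D_j$ commute, and they are skew-symmetric: $\int gD_jf\dw=-\int fD_jg\dw$ for $C^1$ functions, one of which has compact support. By a radial cutoff, this holds whenever $fg$ and both integrands are in $L^1_\kappa$.

The operator $\Delta_\kappa=\sum_jD_j^2$ commutes with $G$ and equals
\[
\Delta_\kappa=\sum_{j=1}^d\partial_j^2+2\sum_{\alpha\in R_+}\kappa(\alpha)\frac{\langle\alpha,\nabla\rangle-\delta_\alpha}{\langle\alpha,x\rangle}.
\]
On $\HS$ we let $G$ act on $x$, and put $\Lap=\partial_0^2+\Delta_\kappa$. With $\nabla$ taken in $(t,x)$, the formula above gives
\begin{align}
\Lap(u^2)&=2u\Lap u+2\Gamma(u),\qquad \Gamma(u):=|\nabla u|^2+\sum_{\alpha\in R_+}\kappa(\alpha)(\delta_\alpha u)^2,\label{square}\\
\Lap(wu)&=u\Lap w+2\langle\nabla w,\nabla u\rangle+w\Lap u\qquad\text{if $w$ is $G$-invariant.}\label{product}
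\end{align}

\subsection{The Dunkl transform and the heat kernel}

The Dunkl kernel $E_\kappa$ is entire and symmetric on $\mathbb C^d\times\mathbb C^d$. It satisfies $E_\kappa(sx,z)=E_\kappa(x,sz)$ for $s\in\mathbb C$, and $D_j^xE_\kappa(x,z)=z_jE_\kappa(x,z)$. By R\"osler's theorem \cite{Ro2},
\begin{equation}\label{rosler}
E_\kappa(x,z)=\int e^{\langle\eta,z\rangle}d\mu_x(\eta),\qquad x\in\RR^d,
\end{equation}
where $\mu_x$ is a probability measure on $\{|\eta|\le|x|\}$ whose moments are polynomials in $x$. In particular, the $x$-derivatives of $E_\kappa(x,i\xi)$ of order $m$ are bounded by $|\xi|^m$.

The Dunkl transform is $\SF f(\xi)=c_\kappa\int f(x)E_\kappa(x,-i\xi)\dw(x)$, with $c_\kappa^{-1}=\int e^{-|x|^2/2}\dw$. It maps $L^1_\kappa$ boundedly and injectively into $C_0(\RR^d)$, is unitary on $L^2_\kappa$, and is an automorphism of the Schwartz space $\Sch$. Its inverse has kernel $c_\kappa E_\kappa(x,i\xi)$, and it turns $D_j$ into multiplication by $i\xi_j$ (see \cite{dJ}).

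The multiplier $e^{-v|\xi|^2}$, $v>0$, acts on $L^1_\kappa$ and $L^2_\kappa$ through the heat kernel
\[
h_v(x,y)=c_\kappa(2v)^{-N/2}e^{-(|x|^2+|y|^2)/4v}E_\kappa(x,y/2v),
\]
which is positive, symmetric and of $\omega_\kappa$-integral one in $y$ (see \cite{Ro1}). By (\ref{rosler}),
\begin{equation}\label{heat}
h_v(x,y)=c_\kappa(2v)^{-N/2}\int e^{-A^2/4v}d\mu_x(\eta),
\end{equation}
where $A=A(x,y;\eta)=(|y-\eta|^2+|x|^2-|\eta|^2)^{1/2}\ge\big||x|-|y|\big|$.

\section{The $\kappa$-Poisson integral and the Hardy space $H^1_\kappa(\RR^d)$}

\subsection{The $\kappa$-Poisson integral}

The probability measure $d\lambda_t(v)=(4\pi)^{-1/2}te^{-t^2/4v}v^{-3/2}dv$ on $(0,\infty)$ satisfies
\begin{equation}\label{subord}
\int_0^\infty e^{-v|\xi|^2}d\lambda_t(v)=e^{-t|\xi|},\qquad \int_0^\infty v^s\,d\lambda_t(v)=C_st^{2s}\quad(s<1/2).
\end{equation}
The $\kappa$-Poisson integral is $P_tg(x)=\int p_t(x,y)g(y)\dw(y)$, where, by (\ref{heat}),
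\begin{equation}\label{poisson}
p_t(x,y):=\int_0^\infty h_v(x,y)\,d\lambda_t(v)=c\int\frac{t\,d\mu_x(\eta)}{(t^2+A^2)^{(N+1)/2}}.
\end{equation}
This kernel is smooth, positive, symmetric and of integral one. Thus $P_t$ is a contraction on each $L^p_\kappa$, $1\le p\le\infty$, and its multiplier is $e^{-t|\xi|}$.

The function $(t^2+A^2)^{1/2}$ is $1$-Lipschitz in $(t,y)$ and is at least $t$. Differentiating (\ref{poisson}), and using the symmetry for the variable $x$, we get as in \cite{ADH}
\begin{equation}\label{loggrad}
t\,|\nabla_{t,x,y}\,p_t(x,y)|\lesssim p_t(x,y).
\end{equation}
Integration along a segment gives the Harnack inequality
\begin{equation}\label{harnack}
p_s(x,z)\asymp p_t(x,y)\qquad\text{if}\quad t/3\le s\le3t,\quad|z-y|\le t.
\end{equation}
For $t$ in a compact subset of $(0,\infty)$, (\ref{poisson}) also gives $p_t(x,y)\le C(1+|x|)^{N+1}(1+|y|)^{-N-1}$. So if $\varphi$ satisfies (\ref{growth}), then $u_\varphi$ is $C^1$, it may be differentiated under the integral sign, and
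\begin{equation}\label{tempered}
P_t|\varphi|(x)+|\nabla u_\varphi(t,x)|=O\big((1+|x|)^{N+1}\big)\quad\text{locally uniformly in $t>0$.}
\end{equation}

\begin{lemma}\label{estimates}
Let $t>0$ and $x\in\RR^d$.

{\rm(i)} $\int|x-y|^{1/2}p_t(x,y)\dw(y)\lesssim t^{1/2}$.

{\rm(ii)} If $g^2$ satisfies (\ref{growth}), then $t^2|\Grad u_g(t,x)|^2\lesssim P_t(g^2)(x)$.

{\rm(iii)} If $g\ge0$, then $P_tg(x)\lesssim\int p_t(x,z)\,g_{B(z,t)}\dw(z)$.
\end{lemma}

\begin{proof}
Since the Gaussian factor of $h_v$ is $G$-invariant,
\begin{equation}\label{dheat}
D_j^xh_v(x,y)=\frac{y_j-x_j}{2v}h_v(x,y)=-D_j^yh_v(x,y).
\end{equation}
Moreover $\sum_jD_j^y(y_j-x_j)=d+\sum_{\alpha\in R_+}\kappa(\alpha)|\alpha|^2=N$. By skew-symmetry,
\begin{equation}\label{moment}
\int|x-y|^2h_v(x,y)\dw(y)=-2v\sum_{j=1}^d\int(y_j-x_j)D^y_jh_v(x,y)\dw(y)=2Nv.
\end{equation}
By H\"older's inequality and (\ref{subord}), the integral in (i) is at most $\int_0^\infty(2Nv)^{1/4}d\lambda_t\lesssim t^{1/2}$.

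Next, (\ref{dheat}), (\ref{moment}) and the Cauchy--Schwarz inequality give
\[
|D_jP_tg(x)|^2\le\Big(\int_0^\infty\!\!\int\frac{|x-y|}{2v}|g(y)|h_v(x,y)\dw(y)\,d\lambda_t(v)\Big)^2
\le P_t(g^2)(x)\int_0^\infty\frac N{2v}\,d\lambda_t(v),
\]
and the last integral is a constant times $t^{-2}$. Also $t|\partial_0u_g|\lesssim P_t|g|\le(P_t(g^2))^{1/2}$ by (\ref{loggrad}). This proves (ii).

The right-hand side of (iii) equals
\[
\int g(y)\int_{B(y,t)}\frac{p_t(x,z)}{|B(z,t)|_\kappa}\dw(z)\dw(y).
\]
The inner integral is comparable to $p_t(x,y)$, by (\ref{harnack}) and doubling.
\end{proof}

Put $\Pi_n=P_{1/n}-P_n$. Comparing multipliers, we find
\begin{equation}\label{rieszint}
\int\psi\,\Rz_j\Pi_ng\dw=\int_{1/n}^n\int g\,D_jP_t\psi\dw\,dt,\qquad g,\psi\in L^2_\kappa.
\end{equation}

\subsection{Density of the class $H^1_{\kappa,0}$}

The space $H^1_\kappa$ is complete, because (\ref{riesz}) is preserved under limits in $L^1_\kappa$. If $f\in H^1_\kappa$, letting $\xi\to0$ in (\ref{riesz}) from two opposite directions shows that $f$ and all $\Rz_jf$ belong to $L^1_{\kappa,0}=\{g\in L^1_\kappa:\int g\dw=0\}$.

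The class $H^1_{\kappa,0}$ is invariant under $\Rz_j$ and $P_t$. For $f$ in this class, $e^{-t|\xi|}\SF f$ is a smooth $\Sch$-valued function of $t\ge0$, which decays exponentially with all its derivatives. Hence $u_f$ is \emph{rapidly decreasing}: it is smooth up to $t=0$, and each of its derivatives is $O((1+t+|x|)^{-m})$ for every $m$.

\begin{lemma}\label{liouville}
If $\varphi$ satisfies (\ref{growth}) and $\int f\varphi\dw=0$ for all $f\in H^1_{\kappa,0}$, then $\varphi$ is constant.
\end{lemma}

\begin{proof}
The tempered distribution $g\mapsto\int\varphi\,\SF^{-1}g\dw$ is supported at the origin. So, for $f\in\Sch$, the integral $\int f\varphi\dw$ is a fixed linear combination of derivatives of $\SF f$ at $0$. By (\ref{rosler}), each such derivative is the $\omega_\kappa$-integral of $f$ against a polynomial. Thus $\varphi$ is a polynomial almost everywhere. If its degree were positive, we would have $|\varphi(x)|\ge c|x|$ for large $x$ in some open cone, contradicting (\ref{growth}).
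\end{proof}

\begin{lemma}\label{density}
The class $H^1_{\kappa,0}$ is dense in $H^1_\kappa$.
\end{lemma}

\begin{proof}
By Lemma \ref{liouville} for bounded $\varphi$ and the Hahn--Banach theorem, $H^1_{\kappa,0}$ is dense in $L^1_{\kappa,0}$. The operators $\Pi_n$ have norm at most $2$ on $L^1_\kappa$, and $\Pi_ng\to g$ in $\Sch$ for $g\in H^1_{\kappa,0}$. Hence $\Pi_ng\to g$ in $L^1_\kappa$ for all $g\in L^1_{\kappa,0}$. Given $f\in H^1_\kappa$, we apply this to $f$ and $\Rz_jf$, and get $\Pi_nf\to f$ in $H^1_\kappa$.

It remains to approximate $\Pi_nf$ for fixed $n$. Lemma \ref{estimates}(ii) gives $|D_jP_t\psi|\lesssim\|\psi\|_\infty/t$, so (\ref{rieszint}) shows that $\|\Pi_ng\|_{H^1_\kappa}\le C_n\|g\|_1$ for $g\in H^1_{\kappa,0}$. Take $g_m\in H^1_{\kappa,0}$ with $g_m\to f$ in $L^1_\kappa$. Then the functions $\Pi_ng_m\in H^1_{\kappa,0}$ form a Cauchy sequence in $H^1_\kappa$, with limit $\Pi_nf$.
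\end{proof}

\section{The space $\BMO(\RR^d)$ and functionals on $H^1_\kappa(\RR^d)$}

We define $\BMO$ as the class of locally square integrable functions $\varphi$ with
\[
\|\varphi\|_{*,\kappa}:=\sup_B\Big(\frac1{|B|_\kappa}\int_B|\varphi-\varphi_B|^2\dw\Big)^{1/2}<\infty.
\]
(The John--Nirenberg inequality shows that $L^1$ means give the same space, but we do not need this.) If $B'\subset B''$ are balls of radii $r'\le r''$, then doubling $B'$ until it contains $B''$ gives
\begin{equation}\label{means}
|\varphi_{B'}-\varphi_{B''}|\lesssim\|\varphi\|_{*,\kappa}\log(2r''/r').
\end{equation}

\begin{proposition}\label{bmo-bmc}
If $\varphi\in\BMO$, then $\varphi\in\BMC$ and $\|\varphi\|_{*,C_\kappa}\lesssim\|\varphi\|_{*,\kappa}$.
\end{proposition}

\begin{proof}
Assume $\|\varphi\|_{*,\kappa}\le1$, and let $B$ be a ball of radius $r$. Write $\varphi-\varphi_{3B}=g_1+g_2$, where $g_1$ vanishes outside $3B$ and $g_2$ vanishes on $3B$. Let $x\in B$ and $0<t\le r$. If $B(z,t)\not\subset3B$, then $|z-x|\ge r$, and both $B(z,t)$ and $3B$ lie in $B(x,4|z-x|)$. So (\ref{means}) gives
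\[
(g_2^2)_{B(z,t)}\lesssim\log^2\frac{8|z-x|}t\lesssim\Big(\frac{|z-x|}t\Big)^{1/4}\le\Big(\frac tr\Big)^{1/4}\Big(\frac{|z-x|}t\Big)^{1/2}.
\]
For all other $z$ this mean is zero. By parts (iii) and (i) of Lemma \ref{estimates},
\begin{equation}\label{tail}
P_t(g_2^2)(x)\lesssim(t/r)^{1/4}.
\end{equation}
Since $p_1(0,y)=c(1+|y|^2)^{-(N+1)/2}$, the case $B=B(0,1)$, $(t,x)=(1,0)$ shows that $\varphi^2$ satisfies (\ref{growth}). Hence so does $\varphi$.

For general $B$, Lemma \ref{estimates}(ii) and (\ref{tail}) yield
\[
\iint_{T(B)}t|\Grad u_{g_2}|^2\,dt\dw\lesssim|B|_\kappa\int_0^r\Big(\frac tr\Big)^{1/4}\frac{dt}t\lesssim|B|_\kappa.
\]
Plancherel's theorem gives $\iint t|\Grad u_{g_1}|^2\,dt\dw=\frac12\|g_1\|_2^2\lesssim|B|_\kappa$, and the constant $\varphi_{3B}$ contributes nothing.
\end{proof}

Let $L^2_0(B)$ be the space of functions in $L^2_\kappa$ that vanish outside $B$ and have integral zero.

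\begin{lemma}\label{atom}
If $a\in L^2_0(B)$, then $a\in H^1_\kappa$ and $\|a\|_{H^1_\kappa}\lesssim|B|_\kappa^{1/2}\|a\|_2$.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality and Plancherel's theorem give this bound for $\|a\|_1$ and for $\int_{2B}|\Rz_ja|\dw$. Let $r$ be the radius of $B$, and let $\psi\in L^2_\kappa$ vanish on $2B$, with $|\psi|\le1$. On $B$ we have $P_t(\psi^2)\lesssim(t/r)^{1/2}$ by Lemma \ref{estimates}(i), hence $|D_jP_t\psi|\lesssim t^{-1}(t/r)^{1/4}$ by Lemma \ref{estimates}(ii). Also, by (\ref{loggrad}) and Lemma \ref{estimates}(ii), the function $D_jP_t\psi=P_{t/2}(D_jP_{t/2}\psi)$ has Lipschitz constant $\lesssim t^{-2}$. As $a$ has integral zero, these two bounds give
\[
\Big|\int a\,D_jP_t\psi\dw\Big|\lesssim\frac{\|a\|_1}t\min\Big\{\Big(\frac tr\Big)^{1/4},\frac rt\Big\}.
\]
Insert this in (\ref{rieszint}) and let $n\to\infty$. Since $\Pi_na\to a$ in $L^2_\kappa$, we obtain $|\int\psi\,\Rz_ja\dw|\lesssim\|a\|_1$. Thus $\int_{(2B)^c}|\Rz_ja|\dw\lesssim\|a\|_1$.
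\end{proof}

The next step is the usual argument of \cite{CW}.

\begin{proposition}\label{representation}
Let $\LL$ be a continuous linear functional on $H^1_\kappa$. There is $\varphi\in\BMO$, with $\|\varphi\|_{*,\kappa}\lesssim\|\LL\|$, such that $\LL f=\int f\varphi\dw$ for all $f$ in $H^1_{\kappa,0}$ or in any $L^2_0(B)$.
\end{proposition}

\begin{proof}
Put $B_n=B(0,n)$. By Lemma \ref{atom}, $\LL$ is given on $L^2_0(B_n)$ by a square integrable function on $B_n$, which is unique once its mean over $B_1$ is required to vanish. These functions are therefore restrictions of a single function $\varphi$. Testing with $a=(\varphi-\varphi_B)\chi_B$ gives $\|a\|_2^2=\LL a\lesssim\|\LL\|\,|B|_\kappa^{1/2}\|a\|_2$, that is, $\|\varphi\|_{*,\kappa}\lesssim\|\LL\|$. By Proposition \ref{bmo-bmc}, $\varphi$ satisfies (\ref{growth}).

For $f\in H^1_{\kappa,0}$, put $f_n=(f-f_{B_n})\chi_{B_n}\in L^2_0(B_n)$. Since $f\in\Sch$ has integral zero,
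\[
\sup_x\,(1+|x|)^{N+1}|f(x)-f_n(x)|=O(n^{-m})\qquad\text{for every $m$.}
\]
Hence $f_n\to f$ in $L^1_\kappa$, and $\LL f_n=\int f_n\varphi\dw\to\int f\varphi\dw$. Lemma \ref{atom} also gives $\sum_n\|f_{n+1}-f_n\|_{H^1_\kappa}<\infty$. So $f_n\to f$ in $H^1_\kappa$, and $\LL f_n\to\LL f$.
\end{proof}

\section{The potential of a $\kappa$-Carleson measure}

For a function $\beta$ on $\HS$ we write $\beta_t=\beta(t,\cdot)$. If $t\beta\,dt\dw$ is a $\kappa$-Carleson measure, then the smoothed density $P_t\beta_t$ has a bounded Green potential, as we now show. The formula for the potential in terms of the Poisson semigroup goes back to P.-A. Meyer; see \cite{JM} for its use in the theory of semigroup BMO spaces.

\begin{lemma}\label{potential}
There is $c_0>0$, depending only on $d$, $R$ and $\kappa$, with the following property. Let $\beta\ge0$ be continuous and compactly supported in $\HS$, with $\|t\beta\,dt\dw\|_\kappa\le1$. Then there is $Z\in C^2(\overline{\HS})$, with bounded first and second derivatives, such that
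\[
1\le Z\le2,\qquad\Lap Z(t,\cdot)=c_0P_t\beta_t.
\]
\end{lemma}

\begin{proof}
Define
\[
V(t,\cdot)=\frac12\int_0^\infty\int_{|t-s|}^{t+s}P_{r+s}\beta_s\,dr\,ds\ge0.
\]
Its Dunkl transform in $x$ is
\[
\widehat V(t,\xi)=\int_0^\infty k(t,s)e^{-s|\xi|}\SF\beta_s(\xi)\,ds,\qquad k(t,s)=\frac12\int_{|t-s|}^{t+s}e^{-r|\xi|}dr.
\]
Here $0\le k\le s$. For $t\ne s$ we have $|\partial_tk|\le1$ and $\partial_t^2k=|\xi|^2k$, and $\partial_tk$ jumps by $-1$ at $t=s$. Hence
\[
\partial_0^2\widehat V-|\xi|^2\widehat V=-e^{-t|\xi|}\SF\beta_t.
\]
Since $\beta_s=0$ for $s$ outside a compact subset of $(0,\infty)$, the functions $\widehat V$, $\partial_0\widehat V$ and $\partial_0^2\widehat V$ are continuous and $O(e^{-c|\xi|})$ for some $c>0$, uniformly in $t\ge0$. By inversion, $V$ is $C^2$ with bounded derivatives up to order two, and $\Lap V=-P_t\beta_t$.

To bound $V$, put $m_\tau=\int_0^\tau s\beta_s\,ds$. Since $(0,\tau]\times B(z,\tau)\subset T(B(z,2\tau))$, the Carleson condition and doubling give $(m_\tau)_{B(z,\tau)}\lesssim1$ for all $z$. So $P_\tau m_\tau\lesssim1$ by Lemma \ref{estimates}(iii). In the definition of $V$, the variable $r$ runs over an interval of length $2\min(s,t)$, on which $\max(s,t)\le r+s\le3\max(s,t)$. We use (\ref{harnack}) and split the integral at the points $s=2^\ell t$, $\ell\ge0$, to get
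\[
V(t,\cdot)\lesssim\int_0^\infty\min(s,t)\,P_{\max(s,t)}\beta_s\,ds\lesssim\sum_{\ell=0}^\infty2^{-\ell}P_{2^\ell t}\,m_{2^\ell t}\lesssim1.
\]
Now take $Z=2-c_0V$ with $c_0$ small enough.
\end{proof}

\section{Duality of $H^1_\kappa(\RR^d)$ and $\BMC(\RR^d)$}

The following lemma is a form of the subharmonicity in \cite[Section 6]{ADH}, from which we take the idea of summing over $G$. We prove it by the compactness argument familiar from generalized Cauchy--Riemann systems (see \cite[Chapter VI, \S4]{SW}), which here also absorbs the reflection terms.

\begin{lemma}\label{modulus}
There is $\theta\in(0,1)$, depending only on $d$, $R$ and $\kappa$, with the following property. For $f\in H^1_{\kappa,0}$ and $\epsilon>0$ there are functions $w,Q\ge0$ on $\HS$, with $w$ rapidly decreasing and $G$-invariant, such that $\int w(0,x)\dw\le|G|\,\|f\|_{H^1_\kappa}$ and
\begin{equation}\label{three}
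\Lap w\ge(1-\theta)Q,\qquad|\nabla w|^2\le2wQ,\qquad|\partial_0u_f|^2\le(w+\epsilon)Q.
\end{equation}
\end{lemma}

\begin{proof}
Regard the roots as column vectors in $\RR^{1+d}$ with $\alpha_0=0$. Consider the tuples $(J,(q_\alpha)_{\alpha\in R_+})$, where $J$ is a real square matrix of order $1+d$ and $q_\alpha\in\RR^{1+d}$, for which
\begin{equation}\label{matrix}
J+\sum_{\alpha\in R_+}\sqrt{\kappa(\alpha)}\,\alpha\,q_\alpha^{T}
\end{equation}
is symmetric and has trace zero. They form a finite-dimensional vector space. Let $\theta\le1$ be the maximum of the squared operator norm $\|J\|_{\rm op}^2$ on its unit sphere $\sum_{i,j}J_{ij}^2+\sum_\alpha|q_\alpha|^2=1$. If $\theta=1$, then at a maximizer all $q_\alpha$ vanish and $J$ has rank one. But a symmetric matrix of rank one has nonzero trace. So $\theta<1$.

Let $F=(u_0,\dots,u_d)=(P_tf,P_t\Rz_1f,\dots,P_t\Rz_df)$. Then $F=\Grad U$, where the function $U=-\SF^{-1}(|\xi|^{-1}e^{-t|\xi|}\SF f)$ satisfies $\Lap U=0$. Hence $\Lap u_j=0$, and the matrix $(D_iu_j)_{i,j=0}^d$, with $D_0=\partial_0$, is symmetric and has trace zero. This matrix is (\ref{matrix}) for $J=(\partial_iu_j)$ and $q_\alpha=\sqrt{\kappa(\alpha)}\,\delta_\alpha F$. Therefore $\|J\|_{\rm op}^2\le\theta\sum_j\Gamma(u_j)$. Put
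\[
S=\sum_{\sigma\in G}|F|^2\circ\sigma,\qquad\gamma=\sum_{\sigma\in G}\sum_{j=0}^d\Gamma(u_j)\circ\sigma,\qquad\rho=(S+\epsilon^2)^{1/2}.
\]
By (\ref{square}), $\Lap S=2\gamma$. Since $\nabla|F|^2=2JF$, the Cauchy--Schwarz inequality in $\sigma$ gives $|\nabla S|^2\le4\theta\gamma S$. Applying (\ref{square}) to the $G$-invariant function $\rho$, we obtain
\[
|\nabla\rho|^2\le\theta\gamma S/\rho^2,\qquad\rho\,\Lap\rho=\gamma-|\nabla\rho|^2\ge(1-\theta)\gamma.
\]
Take $w=\rho-\epsilon=S/(\rho+\epsilon)$, which is rapidly decreasing, and $Q=\gamma/\rho$. Then (\ref{three}) holds, because $S\le2w\rho$ and $|\partial_0u_f|^2\le\gamma$. Finally, $w\le\sqrt S\le\sum_\sigma|F|\circ\sigma$, which gives the bound at $t=0$.
\end{proof}

\begin{lemma}\label{key}
If $f\in H^1_{\kappa,0}$, and $\beta\ge0$ is continuous on $\HS$ with $\|t\beta\,dt\dw\|_\kappa\le1$, then
\[
\iint t\,|\partial_0u_f|\,(P_t\beta_t)^{1/2}\,dt\dw\lesssim\|f\|_{H^1_\kappa}.
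\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $\beta$ has compact support. Take $Z$ from Lemma \ref{potential} and $w,Q$ from Lemma \ref{modulus}, and put
\[
g=\Lap Z=c_0P_t\beta_t,\qquad\Lambda=\frac{17}{1-\theta},\qquad\Phi=w\,(\Lambda+Z^2).
\]
By (\ref{square}), (\ref{product}), (\ref{three}) and $1\le Z\le2$,
\begin{align*}
\Lap\Phi&=(\Lambda+Z^2)\Lap w+4Z\langle\nabla w,\nabla Z\rangle+2w\Gamma(Z)+2wZg\\
&\ge17Q-8\sqrt{2wQ}\,|\nabla Z|+2w|\nabla Z|^2+wg\\
&=Q+wg+\big(4\sqrt Q-\sqrt{2w}\,|\nabla Z|\big)^2.
\end{align*}
In particular $\Lap\Phi\ge0$, and the last inequality in (\ref{three}) gives
\begin{equation}\label{pointwise}
2|\partial_0u_f|\sqrt g\le Q+(w+\epsilon)g\le\Lap\Phi+\epsilon g.
\end{equation}

It remains to integrate. The function $M(t)=\int\Phi(t,x)\dw(x)$ is $C^2$ on $[0,\infty)$ and decays rapidly with its first two derivatives. Let $\zeta_n=\zeta(\cdot/n)$, where $0\le\zeta\in C_c^\infty(\RR^d)$ and $\zeta(0)=1$. Since $\|\Delta_\kappa\zeta_n\|_\infty=O(n^{-2})$, Fatou's lemma and skew-symmetry give
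\[
\int\Lap\Phi(t,\cdot)\dw\le\liminf_{n\to\infty}\int\big(\zeta_n\partial_0^2\Phi+\Phi\,\Delta_\kappa\zeta_n\big)\dw=M''(t).
\]
Moreover $\int_0^\infty tM''(t)\,dt=M(0)\le(\Lambda+4)|G|\,\|f\|_{H^1_\kappa}$. Thus (\ref{pointwise}) yields
\[
2\iint t\,|\partial_0u_f|\sqrt g\,dt\dw\le(\Lambda+4)|G|\,\|f\|_{H^1_\kappa}+\epsilon c_0\iint t\beta\,dt\dw.
\]
The last integral is finite, and we let $\epsilon\to0$.
\end{proof}

\begin{theorem}\label{bounded}
For $\varphi\in\BMC$, the functional $\LL_\varphi$ in (\ref{pairing}) extends uniquely to a continuous functional on $H^1_\kappa$, and $\|\LL_\varphi\|\lesssim\|\varphi\|_{*,C_\kappa}$.
\end{theorem}

\begin{proof}
By homogeneity and Lemma \ref{density}, it suffices to show that $|\LL_\varphi f|\lesssim\|f\|_{H^1_\kappa}$ when $\|\varphi\|_{*,C_\kappa}\le1$ and $f\in H^1_{\kappa,0}$. The function $I(s)=\int\varphi\,P_sf\dw$ is smooth on $[0,\infty)$ and decays rapidly with its derivatives, so
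\[
\LL_\varphi f=I(0)=\int_0^\infty sI''(s)\,ds=9\int_0^\infty tI''(3t)\,dt.
\]
By (\ref{tempered}) and Fubini's theorem, $I(s+t)=\int P_sf\,P_t\varphi\dw$, and we may differentiate under this integral once in $s$ and once in $t$. Put $b=\partial_0u_\varphi$ and take $s=2t$. Since $(\partial_0u_f)(2t,\cdot)=P_t[\partial_0u_f(t,\cdot)]$ and $p_t$ is symmetric,
\[
|I''(3t)|=\Big|\int P_t[\partial_0u_f(t,\cdot)]\,b_t\dw\Big|\le\int|\partial_0u_f(t,\cdot)|\,P_t|b_t|\dw.
\]
As $P_t|b_t|\le(P_t(b_t^2))^{1/2}$, Lemma \ref{key} with $\beta=b^2$ gives the required bound.
\end{proof}

We can now assemble the duality theorem.

\begin{theorem}\label{duality}
The map $\varphi\mapsto\LL_\varphi$ is an isomorphism of $\BMC(\RR^d)$, modulo constants, onto the dual of $H^1_\kappa(\RR^d)$. Moreover $\BMC(\RR^d)=\BMO(\RR^d)$, and
\[
\|\LL_\varphi\|\asymp\|\varphi\|_{*,C_\kappa}\asymp\|\varphi\|_{*,\kappa}.
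\]
\end{theorem}

\begin{proof}
The map is defined by Theorem \ref{bounded}, and its kernel consists of the constants by Lemma \ref{liouville}. By Propositions \ref{representation} and \ref{bmo-bmc} and Lemma \ref{density}, every continuous functional equals $\LL_\varphi$ for some $\varphi\in\BMO\subset\BMC$, and
\[
\|\varphi\|_{*,C_\kappa}\lesssim\|\varphi\|_{*,\kappa}\lesssim\|\LL_\varphi\|\lesssim\|\varphi\|_{*,C_\kappa}.
\]
Any function in $\BMC$ differs by a constant from the $\varphi$ obtained in this way from its own functional. So it lies in $\BMO$ and satisfies the same inequalities.
\end{proof}

For $\psi\in L^\infty(\RR^d)$, the Riesz transform $\tilde\Rz_j\psi$ is defined modulo constants by transposition. It is the function that Proposition \ref{representation} attaches to the functional $f\mapsto-\int\psi\,\Rz_jf\dw$, so that $\|\tilde\Rz_j\psi\|_{*,\kappa}\lesssim\|\psi\|_\infty$. We check in Subsection \ref{agreement} that this agrees with the definition in \cite{JL}.

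\begin{theorem}\label{decomposition}
A function $\varphi$ belongs to $\BMC(\RR^d)$ if and only if, modulo constants,
\[
\varphi=\varphi_0+\sum_{j=1}^d\tilde\Rz_j\varphi_j\qquad\text{with}\quad\varphi_0,\dots,\varphi_d\in L^\infty(\RR^d).
\]
The infimum of $\sum_{j=0}^d\|\varphi_j\|_\infty$ over these representations is comparable to $\|\varphi\|_{*,C_\kappa}$.
\end{theorem}

\begin{proof}
By Proposition \ref{bmo-bmc}, such a sum lies in $\BMC$ and has norm $\lesssim\sum_j\|\varphi_j\|_\infty$. For the converse we argue as in \cite{FS}. The map $f\mapsto(f,-\Rz_1f,\dots,-\Rz_df)$ embeds $H^1_\kappa$ isometrically in $(L^1_\kappa)^{1+d}$. So for $\varphi\in\BMC$, the Hahn--Banach theorem provides functions $\varphi_j$ with $\|\varphi_j\|_\infty\le\|\LL_\varphi\|$ such that, for $f\in H^1_{\kappa,0}$,
\[
\int f\varphi\dw=\int\Big(\varphi_0f-\sum_{j=1}^d\varphi_j\Rz_jf\Big)\dw=\int f\Big(\varphi_0+\sum_{j=1}^d\tilde\Rz_j\varphi_j\Big)\dw.
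\]
Lemma \ref{liouville} and Theorem \ref{bounded} finish the proof.
\end{proof}

\section{Remarks on the transforms $\tilde\Rz_j$ and on atoms}

Nothing in this section is used in the proofs above.

\subsection{The transforms $\tilde\Rz_j$ as singular integrals}\label{agreement}

Let $\psi\in L^\infty(\RR^d)$ and $\psi_n=\psi\chi_{B(0,n)}$. For $a\in L^2_0(B)$, Lemma \ref{atom} and Plancherel's theorem give
\[
\int a\,\tilde\Rz_j\psi\dw=-\lim_{n\to\infty}\int\psi_n\Rz_ja\dw=\lim_{n\to\infty}\int a\,\Rz_j\psi_n\dw.
\]
Thus on each ball, $\tilde\Rz_j\psi$ is the weak limit of $\Rz_j\psi_n$ modulo constants. In \cite{JL}, $\Rz_j$ is realized on $L^2_\kappa$ as a principal value integral with kernel
\[
K_j(x,y)=\frac{x_j-y_j}{2\sqrt\pi}\int_0^\infty h_v(x,y)\frac{dv}{v^{3/2}}=c\,(x_j-y_j)\int A(y,x;\eta)^{-N-1}d\mu_y(\eta),
\]
and is extended to $L^\infty$ by subtracting $K_j(0,y)$ for $|y|>1$. On a fixed ball and for large $n$, that extension equals
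\[
\Rz_j\psi_n(x)+\int_{|y|\ge n}\big(K_j(x,y)-K_j(0,y)\big)\psi(y)\dw(y)+\text{constant}.
\]
Since $A(y,x;\eta)$ is $1$-Lipschitz in $x$ and at least $|y|-|x|$, we have $|\nabla_xK_j(x,y)|\lesssim|y|^{-N-1}$ for $|y|\ge2|x|$. So the last integral is $O(1/n)$ uniformly on the ball, and the two definitions agree modulo constants.

\subsection{The atomic decomposition}

Call $a\in L^2_0(B)$ an atom if $\|a\|_2\le|B|_\kappa^{-1/2}$. The decomposition of $H^1_\kappa$ into such atoms, proved in \cite{DH1}, follows from Theorem \ref{duality} by C. Fefferman's duality argument. In \cite{JL} that argument was applied to $G$-invariant functions only.

Indeed, by Proposition \ref{representation}, the supremum of $\LL_\varphi a$ over all atoms is $\|\varphi\|_{*,\kappa}\asymp\|\LL_\varphi\|$. By the Hahn--Banach theorem, the closed convex hull of the atoms contains a ball of $H^1_\kappa$ about the origin. So each $f\in H^1_\kappa$ is within $\frac12\|f\|_{H^1_\kappa}$ of a finite sum $\sum_\ell c_\ell a_\ell$, where the $a_\ell$ are atoms and $\sum_\ell|c_\ell|\lesssim\|f\|_{H^1_\kappa}$. Repeating this with the remainder expresses $f$ as a series of the same kind. The converse inclusion is Lemma \ref{atom}.

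\end{document}
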